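\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\q}{\quad}
\newcommand{\bs}{\par\bigskip}
\newcommand{\ms}{\par\medskip}
\newcommand{\sk}{\par\smallskip}
\newcommand{\bsn}{\par\bigskip\noindent}
\newcommand{\msn}{\par\medskip\noindent}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\dd}{\partial}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\BB}{\widetilde{\mathcal B}}
\newcommand{\M}{\widetilde{M}}
\newcommand{\Vt}{\widetilde{V}}
\newcommand{\bt}{\widetilde{b}}
\newcommand{\Gr}{{\rm Gr}}
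\newcommand{\Jac}{{\rm Jac}}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\begin{document}
\title[A question of Walther]
{Microlocal $V$-filtration and a question of Walther\\on Bernstein-Sato functional equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For a regular function $f$ on a smooth complex variety, the functions $g$ with $(s+1)gf^s\in\D[s]f^{s+1}$ form an ideal containing $f$ and its partial derivatives. Walther asked whether it is generated by them. We show that the answer is negative in every dimension $n\ges 2$. The ideal lies between two members of the microlocal $V$-filtration, which are determined by the extreme roots of the reduced Bernstein-Sato polynomial. For general $\mu$-constant deformations of Brieskorn-Pham polynomials with large coprime exponents, its colength is asymptotic to $\mu/n!$, although the Tjurina number is at least $\mu/n$. We also prove a Thom-Sebastiani type theorem for this ideal, which gives further counterexamples.
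\end{abstract}
\maketitle
\centerline{\bf Introduction}
\bsn
Let $X$ be a smooth irreducible affine complex variety of dimension $n$. We denote by $\OO$ its coordinate ring, and by $\D$ its ring of differential operators. For a non-constant $f\in\OO$, let $(\dd f)\subset\OO$ be the ideal generated by the derivatives of $f$, and set
$$\Jac(f):=(f)+(\dd f),\q\q\af_f:=\bigl\{g\in\OO\mid(s+1)\,g\,f^s\in\D[s]f^{s+1}\bigr\}.$$
The second ideal is denoted by $\af_{f,s+1}$ in \cite{Wa}. Applying vector fields to $f^{s+1}$, we get
$$\Jac(f)\subset\af_f.
\leqno(1)$$
Walther asked whether (1) is always an equality, see \cite[Question 1.4]{Wa}. The problem was taken up recently by L\H{o}rincz and Yang \cite{LY}. For reduced $f$ they proved that $\af_f$ is contained both in the radical of $\Jac(f)$ and in the adjoint ideal of $f^{-1}(0)$.
\sk
The two sides of (1) commute with localization, and are trivial outside $f^{-1}(0)$. So we shrink $X$, and {\it assume throughout that the critical locus of $f$ is non-empty and is contained in $f^{-1}(0)$.} If $f$ is a polynomial with an isolated critical point at $0$, then $X$ will be an affine open neighborhood of $0$ in $\C^n$ containing no other critical point. Our first result answers Walther's question.
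\msn
{\bf Theorem~1.} {\it For every $n\ges 2$, the inclusion $(1)$ can be strict. More precisely, let
$$f=x_1^5+x_2^6+x_1^2x_2^4+x_1^3x_2^3+x_3^2+\cdots+x_n^2.$$
Then $x_1^2x_2^4\in\af_f\setminus\Jac(f)$, and we have $\dim\OO/\af_f=17$, $\dim\OO/\Jac(f)=18$.}
\ms
The reason is that $\af_f$ is controlled by the roots of the Bernstein-Sato polynomial $b_f(s)$. Set $\bt_f(s):=b_f(s)/(s+1)$, and let $R_f$ be the set of roots of $\bt_f(-s)$. It is non-empty, since $f^{-1}(0)$ is singular, and it consists of positive rational numbers \cite{Ka}. Put
$$\al_f:=\min R_f,\q\q\be_f:=\max R_f.$$
Let $\Vt$ be the {\it microlocal $V$-filtration} on $\OO$, see (1.1) below. The following holds for arbitrary singularities.
\msn
{\bf Theorem~2.} {\it There are inclusions
$$\Vt^{>\be_f}\OO\,\subset\,\af_f\,\subset\,\Vt^{\al_f+1}\OO.
\leqno(2)$$
In particular, $\af_f=\Vt^{\al_f+1}\OO$ if $\be_f<\al_f+1$.}
\ms
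For reduced $f$, the adjoint ideal is $\Vt^{>1}\OO$, see \cite[(2.1.11)]{MSS}. Hence the second inclusion of (2) sharpens the bound by the adjoint ideal in \cite{LY}.
\sk
The first inclusion shows that $\af_f$ is large when the roots are close to each other. This happens for the following deformations. Let $n\ges 2$, and let $a_1,\dots,a_n\ges 2$ be {\it pairwise coprime} integers. For $e\in\N^n$, set $w(e):=\sum_ie_i/a_i$, and
$$\si:=\sum_i1/a_i,\q E:=\{m\in\N^n\mid m_i\les a_i-2\,\,\,(\forall\,i)\},\q E_+:=\{m\in E\mid w(m)>1\}.$$
We consider the polynomials
$$f=\sum_{i=1}^nx_i^{a_i}+\sum_{e\in E_+}c_ex^e\q\q(c_e\in\C).
\leqno(3)$$
They have an isolated critical point at $0$ with Milnor number $\mu=\#E$. Let $\OO^{\ges\rho}$, $\OO^{>\rho}$ be the ideals generated by the monomials $x^e$ with $w(e)\ges\rho$ and $w(e)>\rho$ respectively.
\msn
{\bf Theorem~3.} {\it Let $f$ be as in $(3)$, and set $\ep:=(n-2)/\min_ia_i$. If the coefficients $c_e$ are general, then $R_f\subset[\si,\si+1+\ep]$, and
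$$(\dd f)+\OO^{>1+\ep}\,\subset\,\af_f\,\subset\,(\dd f)+\OO^{>1}.
\leqno(4)$$
The second inclusion holds for arbitrary $c_e$.}
\ms
For $n=2$, this determines $\af_f$. In any dimension it determines the colength of $\af_f$ asymptotically, and we can compare this with the Tjurina number $\tau:=\dim\OO/\Jac(f)$.
\msn
{\bf Corollary~1.} {\it Fix $n\ges 2$, and let $f$ be as in $(3)$ with general coefficients. For $\min_ia_i\to\infty$, we have}
$$\lim\frac{\dim\OO/\af_f}{\mu}=\frac{1}{n!},\q\q\limsup\frac{\dim\OO/\af_f}{\tau}\les\begin{cases}2/3&\hbox{if}\,\,\,n=2,\\ 1/(n-1)!&\hbox{if}\,\,\,n\ges 3.\end{cases}
\leqno(5)$$
\sk
Thus the ratio of the two colengths in (1) has no positive lower bound independent of $n$.
\sk
The two ideals also behave differently for sums of functions in separate variables. Let $f_a$ be a function on $X_a$ satisfying our standing assumption ($a=1,2$), and set $f:=f_1+f_2$ on $X:=X_1\times X_2$. We have the following {\it Thom-Sebastiani type theorem}.
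\msn
{\bf Theorem~4.} {\it There is an inclusion
$$\af_f\,\subset\,\af_{f_1}\OO+\af_{f_2}\OO,
\leqno(6)$$
which is an equality in each of the following two cases:
\sk\noindent
{\rm(i)} $f_2\in(\dd f_2)$.
\sk\noindent
{\rm(ii)} The roots of $\bt_{f_2}(s)$ are simple, and the addition map $R_{f_1}\times R_{f_2}\to\Q$ is injective.}
\ms
In case (ii), the summands $f_1,f_2$ both belong to $\af_f$, although $\Jac(f)$ need only contain their sum. As a consequence, equality in (1) is not preserved by Thom-Sebastiani sums, see Example~(2.8)(i) below.
\sk
Our main tool is the algebraic partial microlocalization of Saito \cite{Sa1}. We use it in the form given by Maxim, Saito and Sch\"urmann \cite{MSS}, from which we take the characterization of the microlocal $V$-filtration and the description of the microlocal module of a sum. The method of locating roots by expanding period integrals in the deformation parameters is classical, see \cite{Ma}, \cite{Va}. For $n=2$, the generic roots are known by Cassou-Nogu\`es \cite{CN}. For related calculations in more variables, see \cite{BGMM}, \cite{Sa3}. We prove directly the assertions on the roots that we need.
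\sk
Section 1 identifies $\af_f$ with the annihilator of a generator of a microlocal module, and deduces Theorems~2 and 4. Section 2 treats the polynomials (3), and contains the proofs of Theorems~1 and 3 and of Corollary~1.
\bs\bs
\vbox{\centerline{\bf 1. Microlocal description of the ideal}
\bsn
After recalling the microlocal $V$-filtration, we rewrite the definition of $\af_f$ in Lemma~(1.2) below, and apply it to Theorems~2 and 4.}
\msn
{\bf 1.1.~Microlocal $V$-filtration.} Set
$$\B_f:=\bigoplus_{j\ges 0}\OO\,\dd_t^j\de\,\,\subset\,\,\BB_f:=\bigoplus_{j\in\Z}\OO\,\dd_t^j\de.$$
For $g\in\OO$ and a vector field $\xi$ on $X$, we put
$$\aligned t\,(g\,\dd_t^j\de)&=fg\,\dd_t^j\de-jg\,\dd_t^{j-1}\de,\\ \xi\,(g\,\dd_t^j\de)&=\xi(g)\,\dd_t^j\de-\xi(f)g\,\dd_t^{j+1}\de.\endaligned
\leqno(1.1.1)$$
This defines an action of $\D$ commuting with $t$, $\dd_t$. Setting $s:=-\dd_tt$, we have
$$s\,(g\,\dd_t^j\de)=jg\,\dd_t^j\de-fg\,\dd_t^{j+1}\de,\q\q s\,\dd_t^j=\dd_t^j(s+j).
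\leqno(1.1.2)$$
As in \cite{Ma}, we identify $\D[s]f^s$ with
$$M_f:=\D[s]\de\subset\B_f,$$
by sending $f^s$ to $\de$. Then $\D[s]f^{s+1}$ corresponds to $\D[s]\,t\de=tM_f$. The action of $t$ on $\B_f$ is injective, since it multiplies the leading coefficient by $f$.
\sk
By \cite{Sa1} and \cite[Section 1.1]{MSS}, there is a unique exhaustive decreasing filtration $V$ of $\BB_f$ by $\D$-submodules, indexed discretely and left-continuously by $\Q$, such that for any $\ga$:
\msn
(a) $V^{\ga}$ is a finitely generated $\D[\dd_t^{-1}]$-module,
\sk\noindent
(b) $tV^{\ga}\subset V^{\ga+1}$ and $\dd_tV^{\ga}=V^{\ga-1}$,
\sk\noindent
(c) $s+\ga$ is nilpotent on $\Gr_V^{\ga}\BB_f:=V^{\ga}/V^{>\ga}$.
\msn
The filtration $\Vt$ on $\OO$ is then defined by
$$\Vt^{\ga}\OO:=\Bigl\{g\in\OO\Bigm|g\de\in V^{\ga}+\bigoplus_{j<0}\OO\,\dd_t^j\de\Bigr\}.
\leqno(1.1.3)$$
\sk
We will use the $\D[s]$-modules
$$\M_f:=\sum_{j\ges 0}\dd_t^{-j}M_f\subset\BB_f,\q\q N_f:=\M_f/\dd_t^{-1}\M_f.$$
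The class of $u\in\M_f$ in $N_f$ is denoted by $[u]$, so that $N_f=\D[s][\de]$. The $\D[\dd_t^{-1}]$-submodules $\dd_t^k\M_f$ ($k\in\N$) increase and exhaust $\BB_f$. Hence one of them contains $V^0$ by (a), and (b) gives
$$V^{\ga}\subset\dd_t^{-1}\M_f\q\q(\ga\gg 0).
\leqno(1.1.4)$$
\msn
{\bf Lemma~1.2.} {\it For $g\in\OO$ and $p(s)\in\C[s]$, we have
$$(s+1)\,p(s)\,g\,f^s\in\D[s]f^{s+1}\iff p(s)\,g\,[\de]=0\,\,\,\,\hbox{in}\,\,\,N_f.
\leqno(1.2.1)$$
In particular, $\af_f$ is the annihilator of $[\de]$ in $\OO$, and $\bt_f(s)$ is the minimal polynomial of $s$ on $N_f$.}
\msn
{\it Proof.} Let $M'$ be the sum of $M_f$ and $\bigoplus_{j<0}\OO\,\dd_t^j\de$. By (1.1.1--2), vector fields and $s$ raise the degree in $\dd_t$ by at most one. Since $\OO\de\subset M_f$, it follows that $M'$ is a $\D[s]$-module. It therefore contains $\D[s]\dd_t^{-j}\de=\dd_t^{-j}M_f$ for any $j\ges 0$. As $M'\subset\M_f$, we get $M'=\M_f$, and hence
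$$\M_f\cap\B_f=M_f.
\leqno(1.2.2)$$
Now set $u:=p(s)g\de$. Since $s+1=-t\dd_t$ and $t$ is injective, the left-hand side of (1.2.1) is equivalent to $\dd_tu\in M_f$. By (1.2.2), this is equivalent to $\dd_tu\in\M_f$, that is, to $[u]=0$. The last assertions are the cases $p(s)=1$ and $g=1$. (The one about $\bt_f(s)$ is due to Saito \cite{Sa1}.)
\msn
{\bf 1.3.~Proof of Theorem~2.} Let $g\in\Vt^{>\be_f}\OO$. By (1.1.3), there is
$$u=g\de+\sum_{j<0}g_j\dd_t^j\de\,\in\,V^{>\be_f}\q\q(g_j\in\OO).$$
We have $u\in\M_f$ and $[u]=g[\de]$. By condition (c) and (1.1.4), the class $[u]$ is annihilated by a polynomial in $s$ whose roots are all strictly smaller than $-\be_f$. It is also annihilated by $\bt_f(s)$, whose roots are at least $-\be_f$. The two polynomials are coprime. So $g[\de]=0$, and $g\in\af_f$ by Lemma~(1.2).
\sk
For the second inclusion, we first recall why
$$\M_f\subset V^{\al_f}.
\leqno(1.3.1)$$
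Take $\ga\les\al_f$ with $\de\in V^{\ga}$. Then $\M_f\subset V^{\ga}$, and $\dd_t^{-k}\M_f\subset V^{\al_f}$ for some $k\in\N$. By (1.1.2), the polynomial $\prod_{j=0}^{k-1}\bt_f(s+j)$ sends $\de$ into $\dd_t^{-k}\M_f$, hence into $V^{\al_f}$, and its roots are at most $-\al_f$. By (c), some polynomial whose roots are all greater than $-\al_f$ also sends $\de$ into $V^{\al_f}$. Thus $\de\in V^{\al_f}$, which gives (1.3.1).
\sk
If $g\in\af_f$, we now get $g\de\in\dd_t^{-1}\M_f\subset V^{\al_f+1}$, and hence $g\in\Vt^{\al_f+1}\OO$. This proves (2). The last assertion follows, since $\Vt^{\al_f+1}\OO\subset\Vt^{>\be_f}\OO$ for $\be_f<\al_f+1$.
\msn
{\bf Remarks~1.4.} (i) In \cite{Wa}, an ideal $\af_{f,q(s)}$ is defined for any polynomial $q(s)$ in place of $s+1$. Assume $q(s)=(s+1)p(s)$ with $p(s)$ not divisible by $\bt_f(s)$. Let $-\be$ be the smallest root of $\bt_f/\gcd(\bt_f,p)$. Applying the first argument in (1.3) to $p(s)[u]$, we get $\Vt^{>\be}\OO\subset\af_{f,q(s)}$.
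\sk
(ii) We have $\af_{vf}=\af_f$ for any unit $v\in\OO$. Indeed, conjugation by $v^s$ is an automorphism of $\D[s]$ which is the identity on $\OO[s]$. We also have $\Jac(vf)=\Jac(f)$.
\msn
{\bf 1.5.~Proof of Theorem~4.} Set $S:=\C[\dd_t^{-1}]$. As in \cite[Section 4.1]{Sa1} and \cite[(1.2.3)]{MSS}, we have an isomorphism of $\D$-modules
$$\BB_{f_1}\otimes_S\BB_{f_2}\cong\BB_f,\q\q g_1\dd_t^i\de_1\otimes g_2\dd_t^j\de_2\mapsto g_1g_2\,\dd_t^{i+j}\de,$$
where $\de_a$ is the generator for $f_a$. By (1.1.2), it satisfies
$$s(u_1\otimes u_2)=su_1\otimes u_2+u_1\otimes su_2.
\leqno(1.5.1)$$
The $S$-modules $\M_{f_a}$ and $\BB_{f_a}$ are torsion-free, hence flat. So
$$P:=\M_{f_1}\otimes_S\M_{f_2}$$
is contained in $\BB_f$. It is stable under $\D$, $s$, $\dd_t^{-1}$, and contains $\de$. We thus get $\M_f\subset P$, and an induced morphism of $\D[s]$-modules
$$N_f\to P/\dd_t^{-1}P=N_{f_1}\otimes_{\C}N_{f_2},\q\q[\de]\mapsto[\de_1]\otimes[\de_2].
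\leqno(1.5.2)$$
Let $\OO_a$ be the coordinate ring of $X_a$. By Lemma~(1.2), the $\OO$-submodule generated by $[\de_1]\otimes[\de_2]$ is
$$(\OO_1/\af_{f_1})\otimes_{\C}(\OO_2/\af_{f_2})=\OO/(\af_{f_1}\OO+\af_{f_2}\OO).$$
This gives the inclusion (6). It also shows that (6) is an equality as soon as $\M_f=P$.
\sk
In case (i), take a vector field $\xi$ on $X_2$ with $\xi(f_2)=f_2$. Then $s\de_2=\xi\de_2$, and (1.5.1) gives
$$s^i\de_1\otimes s^j\de_2=(s-\xi)^i\xi^j\de\in M_f\q\q(i,j\in\N).$$
These elements generate $P$ over $\D[\dd_t^{-1}]$. Hence $\M_f=P$.
\sk
In case (ii), let $s_a$ denote the action of $s$ on $N_{f_a}$. By the Chinese remainder theorem, the hypothesis implies that $s_1+s_2$ generates the algebra
$$\C[s_1,s_2]\big/\bigl(\bt_{f_1}(s_1),\bt_{f_2}(s_2)\bigr).$$
Since $[\de_1]\otimes[\de_2]$ generates the target of (1.5.2) over $\D[s_1,s_2]$, the morphism (1.5.2) is surjective. So $P=\M_f+\dd_t^{-1}P$, and by iteration $P=\M_f+\dd_t^{-k}P$ for any $k\in\N$. By (1.3.1), condition (a) and noetherianity, each $\M_{f_a}$ is finitely generated over $\D_{X_a}[\dd_t^{-1}]$. Therefore $P$ is finitely generated over $\D[\dd_t^{-1}]$, and $\dd_t^{-k}P\subset\M_f$ for $k\gg 0$. Hence again $\M_f=P$, and Theorem~4 is proved.
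\msn
{\bf Corollary~1.6.} {\it In case {\rm(ii)} of Theorem~$4$, assume $f_a\notin(\dd f_a)$ for $a=1,2$. Then $f_1\in\af_f\setminus\Jac(f)$.}
\msn
{\it Proof.} We have $f_1\in\af_f$ by (1) and Theorem~4. Take a point $y_a\in X_a$ such that $f_a$ is nonzero in the local ring $A_a$ of $\OO_a/(\dd f_a)$ at $y_a$. Then $y_a$ is a critical point, so $f_a(y_a)=0$. Assume $f_1\in\Jac(f)$. In the local ring of $\OO/(\dd f)$ at $(y_1,y_2)$, we get a relation $(1-v)f_1=vf_2$. Either $v$ or $1-v$ is a unit. In the first case, the restriction to $\{y_1\}\times X_2$ gives $f_2=0$ in $A_2$. In the second case, we get similarly $f_1=0$ in $A_1$. Both are contradictions.
\bs\bs
\vbox{\centerline{\bf 2. Deformations of Brieskorn-Pham polynomials}
\bsn
Here $f$ is as in (3). We describe the roots of $\bt_f(s)$ by formal period integrals in Proposition~(2.4) below, and combine this with Theorem~2. The coefficients $c_e$ are arbitrary until (2.5).}
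\msn
{\bf 2.1.~Filtration by weights.} Set $w_i:=1/a_i$, $\dd_i:=\dd/\dd x_i$, $d:=\prod_ia_i$, and let $\mm\subset\OO$ be the maximal ideal of $0$. All the weights $w(e)$ belong to $\frac{1}{d}\Z$. Since the $a_i$ are pairwise coprime,
$$\hbox{the numbers $w(m)$ for $m\in E$ are distinct modulo $\Z$.}
\leqno(2.1.1)$$
In particular, $w(m)\ne 1$ for $m\in E$. For any $\rho$, we have
$$\OO^{\ges\rho}=\sum_{m\in E,\,w(m)\ges\rho}\C\,x^m\,+\,\sum_i\OO^{\ges\rho-1+w_i}\,\dd_if.
\leqno(2.1.2)$$
Indeed, the last sum is an ideal with no zeros outside $0$. So it contains $\OO^{\ges\rho'}$ for $\rho'\gg 0$. A monomial whose exponent is not in $E$ has the form $x^ex_i^{a_i-1}$, and it coincides with $w_ix^e\dd_if$ up to terms of higher weight. Then (2.1.2) follows by descending induction on the weight.
\sk
It is well known that the $x^m$ ($m\in E$) form a basis of $A:=\OO/(\dd f)$, see \cite[Section 12]{AGV}. By (2.1.2), the image $A^{\ges\rho}$ of $\OO^{\ges\rho}$ in $A$ is spanned by those with $w(m)\ges\rho$.
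\sk
Put
$$r:=\sum_{e\in E_+}c_ex^e,\q\q h:=\sum_iw_ix_i\dd_if-f=\sum_{e\in E_+}(w(e)-1)\,c_ex^e\in\OO^{>1}.$$
From (1.1.1--2) we get for $e\in\N^n$, $j\in\Z$
$$\bigl(s+\si+w(e)-j\bigr)\,x^e\dd_t^j\de=\sum_iw_i\dd_i\bigl(x_ix^e\dd_t^j\de\bigr)+hx^e\dd_t^{j+1}\de.
\leqno(2.1.3)$$
\sk
The next formula is known in the weighted homogeneous case, see \cite{Sa2}.
\msn
{\bf Proposition~2.2.} {\it For $\ga\in\Q$, we have
$$V^{\ga}\,=\,\sum_{j\in\Z}\D\,\OO^{\ges\ga-\si+j}\,\dd_t^j\de\,=\sum_{\substack{m\in E,\,j\in\Z\\ \si+w(m)-j\ges\ga}}\D\,x^m\dd_t^j\de.
\leqno(2.2.1)$$
The $\D$-module $\Gr_V^{\ga}\BB_f$ is annihilated by $s+\ga$, and is simple or zero. It vanishes unless $\ga\in\si+w(m)+\Z$ for some $m\in E$.}
\msn
{\it Proof.} Let $U^{\ga}$ be the middle term of (2.2.1), and $U^{\ga}_j$ its $j$-th summand. Set $\rho:=\ga-\si+j$. For $g\in\OO^{\ges\rho-1+w_i}$, both $g$ and $\dd_ig$ belong to $\OO^{\ges\rho-1}$, and hence
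$$g\,(\dd_if)\,\dd_t^j\de=(\dd_ig)\,\dd_t^{j-1}\de-\dd_i\bigl(g\,\dd_t^{j-1}\de\bigr)\in U^{\ga}_{j-1}.$$
By (2.1.2), the module $U^{\ga}_j$ is thus generated modulo $U^{\ga}_{j-1}$ by the $x^m\dd_t^j\de$ with $m\in E$, $w(m)\ges\rho$. If $\rho\les 0$, then $U^{\ga}_j=\D\,\dd_t^j\de$, which is the term with $m=0$. The second equality of (2.2.1) follows by induction on $j$.
\sk
We verify the conditions of (1.1) for the exhaustive filtration $U$. Condition (a) follows from the equality just proved. Condition (b) follows from (1.1.1), since $f\in\OO^{\ges 1}$. If $\si+w(e)-j=\ga$, the right-hand side of (2.1.3) belongs to $U^{>\ga}$. So $s+\ga$ annihilates $\Gr_U^{\ga}\BB_f$, and (c) holds. Hence $U=V$ by uniqueness.
\sk
By (2.1.1), there is at most one pair $(m,j)\in E\times\Z$ with $\si+w(m)-j=\ga$. If there is none, then $\Gr_V^{\ga}\BB_f=0$. Otherwise this module is generated by the class of $x^m\dd_t^j\de$, which is annihilated by $\mm$. So it is a quotient of the simple $\D$-module $\D/\D\mm$. This completes the proof.
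\msn
{\bf 2.3.~Formal periods.} Fix $m\in E$. For $e\in\N^n$, set
$$\Gamma_m(e):=\begin{cases}\prod_i\Gamma\bigl((e_i+1)/a_i\bigr)&\hbox{if}\,\,\,e_i\equiv m_i\bmod a_i\,\,\,\hbox{for all}\,\,\,i,\\ \,0&\hbox{otherwise,}\end{cases}$$
and define a linear map $L_m$ by $L_m(x^e):=\Gamma_m(e)\,\la^{-\si-w(e)}$. Using Taylor expansions at $0$, we extend it to a map from $\OO$ to $\C((\la^{-1/d}))$. We have
$$L_m\bigl(\dd_ig\bigr)=\la\,L_m\bigl(a_ix_i^{a_i-1}g\bigr)\q\q(g\in\OO).
\leqno(2.3.1)$$
It is enough to check this for $g=x^e$. If $e_i=0$, both sides vanish, since $m_i\les a_i-2$. If $e_i>0$, it follows from $\Gamma(z+1)=z\Gamma(z)$ with $z=e_i/a_i$.
\sk
Define $I_m:\BB_f\to\C((\la^{-1/d}))$ by
$$I_m(g\,\dd_t^j\de):=\sum_{k\ges 0}\frac{(-1)^k}{k!}\,\la^{j+k}L_m(g\,r^k).$$
The series converges formally, since $r\in\OO^{>1}$. Explicitly, $I_m(x^e\dd_t^j\de)$ is the sum of the terms
$$\frac{(-1)^k}{k!}\,c_{e^{(1)}}\cdots c_{e^{(k)}}\,\Gamma_m\bigl(e+e^{(1)}+\cdots+e^{(k)}\bigr)\,\la^{j-\si-w(e)-\sum_l(w(e^{(l)})-1)}
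\leqno(2.3.2)$$
over $k\ges 0$ and $e^{(1)},\dots,e^{(k)}\in E_+$. For $u\in\BB_f$, we have
$$I_m(\dd_iu)=0,\q\q I_m(su)=\la\dd_{\la}I_m(u).
\leqno(2.3.3)$$
The first equality is (2.3.1) applied termwise to $g\exp(-\la r)$. For the second, we may assume $u=x^e\dd_t^j\de$. Then (2.1.3) and the first equality give
$$I_m(su)=\bigl(j-\si-w(e)\bigr)I_m(u)+I_m(hx^e\dd_t^{j+1}\de).$$
By the definition of $h$, the last term is the sum of the terms (2.3.2), each multiplied by $-\sum_l(w(e^{(l)})-1)$. This proves (2.3.3).
\sk
Since $\D=\OO+\sum_i\dd_i\D$, it follows from (2.2.1) and (2.3.2--3) that
$$I_m(V^{\ga})\subset\la^{-\ga}\,\C[[\la^{-1/d}]]\q\q\bigl(\ga\in\tfrac{1}{d}\Z\bigr).
\leqno(2.3.4)$$
The monomial $\la^{-\si-w(m)}$ occurs in $I_m(x^m\de)$. So the class of $x^m\de$ in $\Gr_V^{\si+w(m)}\BB_f$ is nonzero. We also have $\M_f\subset V^{\si}$, since $\de\in V^{\si}$. Hence we can define
$$\ga_m:=\min\bigl\{\ga\in\si+w(m)+\Z\bigm|\Gr_V^{\ga}\M_f\ne 0\bigr\},$$
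where $\M_f$ has the induced filtration, and
$$\si\les\ga_m\les\si+w(m).
\leqno(2.3.5)$$
\msn
{\bf Proposition~2.4.} {\it We have $\bt_f(s)=\prod_{m\in E}(s+\ga_m)$, and its roots are distinct modulo $\Z$. If $\la^{-\ga}$ occurs in $I_m(x^e\de)$ for some $e\in\N^n$, then $\ga_m\les\ga$.}
\msn
{\it Proof.} By the simplicity in Proposition~(2.2) and the stability of $\M_f$ under $\dd_t^{-1}$, we have
$$\Gr_V^{\ga}\M_f=\begin{cases}\Gr_V^{\ga}\BB_f\ne 0&\hbox{if}\,\,\,\ga\in\ga_m+\N\,\,\,\hbox{for some}\,\,\,m\in E,\\ \,0&\hbox{otherwise.}\end{cases}$$
The quotient filtration on $N_f$ is finite by (1.1.4), and its graded pieces are the cokernels of
$$\dd_t^{-1}:\Gr_V^{\ga-1}\M_f\to\Gr_V^{\ga}\M_f.$$
They are nonzero exactly for $\ga=\ga_m$ ($m\in E$), and are annihilated by $s+\ga$. The $\ga_m$ are distinct modulo $\Z$ by (2.1.1). So the first assertion follows from Lemma~(1.2).
\sk
Assume that $\la^{-\ga}$ occurs in $I_m(x^e\de)$. Then $\ga\in\si+w(m)+\Z$ by (2.3.2). Let $p(s)$ be the product of the $s+\ga'$ for $\ga'\in\frac{1}{d}\Z\cap[\si,\ga)$, and set $u:=p(s)\,x^e\de$. By Proposition~(2.2), we have $u\in\M_f\cap V^{\ga}$. Since $p(-\ga)\ne 0$, the monomial $\la^{-\ga}$ still occurs in $I_m(u)$ by (2.3.3). Hence $u\notin V^{>\ga}$ by (2.3.4), and $\ga_m\les\ga$.
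\msn
{\bf 2.5.~Proof of Theorem~3.} We first show that, for general coefficients,
$$\ga_m\les\si+1+\ep\q\q(m\in E).
\leqno(2.5.1)$$
If $m\notin E_+$, this follows from (2.3.5). Let $m\in E_+$, and set $w_{\max}:=\max_iw_i$. Any monomial of weight greater than $1$ has a divisor with weight in $(1,1+w_{\max}]$, namely a minimal divisor of weight greater than $1$. Splitting off such divisors from $x^m$ as long as possible, we get a decomposition
$$m=e+e^{(1)}+\cdots+e^{(k)}\q\hbox{with}\q w(e)\les 1,\q 1<w(e^{(l)})\les 1+w_{\max}.$$
Here $e^{(l)}\in E_+$, since $x^{e^{(l)}}$ divides $x^m$. By (2.3.2), the coefficient of $\la^{-(\si+w(m)-k)}$ in $I_m(x^e\de)$ is a polynomial in the parameters of (3). The monomial $c_{e^{(1)}}\cdots c_{e^{(k)}}$ appears in it only through the permutations of $e^{(1)},\dots,e^{(k)}$, and each of them contributes the same nonzero number $(-1)^k\Gamma_m(m)/k!$. So this polynomial is not identically zero. Outside its zero locus, Proposition~(2.4) gives
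$$\ga_m\les\si+w(m)-k.$$
We have $k<w(m)<n$. If $k=n-1$, then $w(m)-k<1$. If $k\les n-2$, then $w(m)-k\les 1+kw_{\max}\les 1+\ep$. This proves (2.5.1).
\sk
Together with (2.3.5) and Proposition~(2.4), we get $R_f\subset[\si,\si+1+\ep]$. By (2.2.1) and Theorem~2, it follows that
$$\OO^{>1+\ep}\subset\Vt^{>\si+1+\ep}\OO\subset\Vt^{>\be_f}\OO\subset\af_f.$$
Combined with (1), this is the first inclusion of (4).
\sk
For the second inclusion, let the $c_e$ be arbitrary, and take $g\in\af_f$. Since $(\dd f)\subset\af_f$, we may assume $g=\sum_{m\in E}b_mx^m\ne 0$ with $b_m\in\C$. Let $m$ have the smallest weight among the indices with $b_m\ne 0$. By (2.3.2), the coefficient of $\la^{-\si-w(m)}$ in $I_m(g\de)$ is $b_m\Gamma_m(m)\ne 0$. On the other hand, Lemma~(1.2) gives
$$g\de\in\dd_t^{-1}\M_f\subset V^{\si+1}.$$
So $w(m)\ges 1$ by (2.3.4), and $w(m)>1$ by (2.1.1). Thus $g\in\OO^{>1}$, and Theorem~3 is proved.
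\msn
{\bf 2.6.~Proof of Corollary~1.} By (4) and the description of $A^{\ges\rho}$ in (2.1), we have
$$\#\{m\in E\mid w(m)\les 1\}\,\les\,\dim\OO/\af_f\,\les\,\#\{m\in E\mid w(m)\les 1+\ep\}.$$
For $\min_ia_i\to\infty$, we have $\ep\to 0$, and the points $(m_i/a_i)_i$ with $m\in E$ become equidistributed in $[0,1]^n$. The region $\sum_iu_i\les 1$ of this cube has volume $1/n!$. This gives the first assertion of (5).
\sk
The number $\tau$ is the dimension of the cokernel of $f$ on $A$, hence also of its kernel. Since $fA^{\ges\rho}\subset A^{\ges\rho+1}$, we get for any $\rho$
$$\tau\,\ges\,\dim A^{\ges\rho}-\dim A^{\ges\rho+1}=\#\{m\in E\mid\rho\les w(m)<\rho+1\}.$$
For $n=2$, the choice $\rho=1/2$ gives $\liminf\tau/\mu\ges 3/4$. In general the weights lie in $[0,n)$, so $\tau\ges\mu/n$. (The last inequality holds for any isolated singularity, see \cite{Li}.) The second assertion of (5) follows.
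\msn
{\bf 2.7.~Proof of Theorem~1.} Assume first $n=2$. Then $f$ is of the form (3) with $(a_1,a_2)=(5,6)$ and $\mu=20$. The set $E_+$ consists of
$$(2,4),\q(3,3),\q(3,4),\q\hbox{with weights}\q\tfrac{32}{30},\q\tfrac{33}{30},\q\tfrac{38}{30},$$
and the corresponding coefficients are $1$, $1$, $0$. Consider the coefficients of
$$\la^{-\si-2/30}\,\,\,\hbox{in}\,\,\,I_{(2,4)}(\de),\q\la^{-\si-3/30}\,\,\,\hbox{in}\,\,\,I_{(3,3)}(\de),\q\la^{-\si-8/30}\,\,\,\hbox{in}\,\,\,I_{(3,4)}(x_1\de).$$
In each case exactly one term (2.3.2) contributes, and it has $k=1$. The coefficient is $-\Gamma_m(m)\ne 0$ for the respective $m\in E_+$. By Proposition~(2.4) and (2.3.5), we get $\be_f<\si+1$. So $\OO^{>1}\subset\af_f$ by (2.2.1) and Theorem~2. Together with (1) and the second inclusion of (4), this gives
$$\af_f/(\dd f)=\C\,x_1^2x_2^4\oplus\C\,x_1^3x_2^3\oplus\C\,x_1^3x_2^4\,\subset\,A.
\leqno(2.7.1)$$
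\sk
The ideal $\Jac(f)/(\dd f)$ of $A$ is generated by
$$h=\tfrac{1}{15}\,x_1^2x_2^4+\tfrac{1}{10}\,x_1^3x_2^3.$$
We have $\mm h\subset A^{\ges 37/30}=\C\,x_1^3x_2^4$. Moreover $x_1h=\frac{1}{15}x_1^3x_2^4$ in $A$, because $A^{\ges 39/30}=0$. Hence
$$\Jac(f)/(\dd f)=\C\,h\oplus\C\,x_1^3x_2^4.
\leqno(2.7.2)$$
Comparing (2.7.1) and (2.7.2), we get the assertion for $n=2$.
\sk
For $n>2$, write $f=f_1+f_2$ with $f_2=x_3^2+\cdots+x_n^2$. Since $f_2\in(\dd f_2)=(x_3,\dots,x_n)$, we have
$$\Jac(f)=\Jac(f_1)\OO+(x_3,\dots,x_n).$$
The ideal $\af_{f_2}$ contains $(x_3,\dots,x_n)$, and is proper, since $\bt_{f_2}(s)\ne 1$. So Theorem~4(i) gives
$$\af_f=\af_{f_1}\OO+(x_3,\dots,x_n).$$
The assertion is thus reduced to the case $n=2$, and Theorem~1 is proved.
\msn
{\bf Examples~2.8.} (i) Consider the singularities of type $E_{12}$ and $W_{12}$ given by
$$f_1=x^3+y^7+xy^5,\q\q f_2=u^4+v^5+u^2v^3.$$
For each of them, $E_+$ has only one element $e$, and $h$ is a nonzero multiple of $x^e$. Hence $f_a\notin(\dd f_a)$, and $\af_{f_a}=\Jac(f_a)$ by (1) and the second inclusion of (4). By Proposition~(2.4), the roots of $\bt_{f_a}(s)$ are simple and distinct modulo $\Z$. They belong to $\frac{1}{21}\Z$ for $a=1$, and to $\frac{1}{20}\Z$ for $a=2$. So condition (ii) of Theorem~4 is satisfied, and Corollary~(1.6) gives
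$$f_1\in\af_{f_1+f_2}\setminus\Jac(f_1+f_2).$$
Thus (1) is an equality for $f_1$ and for $f_2$, but not for their sum.
\sk
(ii) The answer to Walther's question is also negative for homogeneous polynomials. Let
$$F=x^5z+y^6+x^2y^4+x^3y^3\q\hbox{on}\,\,\,\C^3.$$
On $\{z\ne 0\}$, we use the coordinates $x_1=x/z$, $x_2=y/z$, and $z$. Then $F=z^6f(x_1,x_2)$ with $f$ as in Theorem~1 for $n=2$. Adding the variable $z$ replaces $N_f$ by $N_f\otimes_{\C}\C[z,z^{-1}]$. By Lemma~(1.2) and Remark~(1.4)(ii), the ideals $\af_F$ and $\Jac(F)$ are therefore the pull-backs of $\af_f$ and $\Jac(f)$ near $(0,0,1)$. Hence $\af_F\ne\Jac(F)$.
\msn
{\bf Remark~2.9.} The two ideals in (1) have the same radical, see \cite{LY} for the reduced case. We do not know whether they always have the same integral closure.

\end{document}
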